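\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\q}{{\boldsymbol q}}
\newcommand{\e}{{\boldsymbol e}}
\newcommand{\G}{{\boldsymbol G}}
\newcommand{\M}{{\boldsymbol M}}
\newcommand{\w}{{\boldsymbol w}}
\newcommand{\bxi}{{\boldsymbol\xi}}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\Ch}{\mathcal L}
\newcommand{\lt}{\mathsf l}
\newcommand{\rt}{\mathsf r}
\newcommand{\cinit}{c_{\mathit{init}}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\PSpace}{\textup{\textsc{PSpace}}}
\newcommand{\ExpTime}{\textup{\textsc{ExpTime}}}
\newcommand{\ExpSpace}{\textup{\textsc{ExpSpace}}}
\newcommand{\TwoExp}{\textup{2\textsc{ExpTime}}}

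\title{Deciding Boundedness of Monadic Sirups:\\ A Short Proof and a Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that deciding boundedness of monadic datalog programs with one recursive rule (sirups) is \TwoExp-hard. Kikot, Kurucz, Podolskii and Zakharyaschev (PODS 2021) stated this bound in a sharper form: for the sirups $\Sigma_\q$, whose only initialisation rule is $P(x)\leftarrow T(x)$, and for the disjunctive sirups $\Delta_\q$. We do not prove the sharper form, because it is false: boundedness of $\Sigma_\q$ is decidable in \PSpace. Our reduction adds just one initialisation rule to $\Sigma_\q$. We also show that boundedness of $\Delta_\q$ is decidable in \ExpSpace, and so is not \TwoExp-hard unless $\ExpSpace=\TwoExp$.
\end{abstract}

\section{Introduction}

A recursive query is bounded if it is equivalent to a first-order one. Recognising such queries has been a concern of database theory since the 1980s. For monadic programs, it is known that
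\begin{itemize}
\item[--] boundedness of monadic datalog is in \TwoExp~\cite{CGKV}, and is \TwoExp-hard when many recursive rules are available~\cite{BCCV};
\item[--] it is NP-complete for linear monadic single rule programs~\cite{Vardi};
\item[--] it is 2\textsc{NExpTime}-complete for monadic disjunctive datalog~\cite{FKL}.
\end{itemize}
Kikot, Kurucz, Podolskii and Zakharyaschev~\cite{KKPZ} considered \emph{monadic sirups}, which they define as monadic programs with one recursive rule, and announced that boundedness is \TwoExp-hard for them. Their main theorem~\cite[Theorem~3]{KKPZ} asserts this bound for two special families, each given by a conjunctive query (CQ) $\q$: the sirups $(\Sigma_\q,P)$ and the disjunctive sirups $(\Delta_\q,\G)$, both defined in Sec.~\ref{s:prelim}. The proof builds Boolean circuits into $\q$, so that the recursive rule inspects its own expansions.

Our aim was to simplify that proof. It turns out that the announced bound for monadic sirups is true and has a short proof, whereas the theorem as stated is false. We show that deciding boundedness is
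\begin{itemize}
\item[--] \TwoExp-hard for monadic sirups, already for $\Sigma_\q$ with one more initialisation rule (Theorem~\ref{t:hard});
\item[--] in \PSpace{} for $(\Sigma_\q,P)$, which unconditionally refutes the first half of \cite[Theorem~3]{KKPZ} (Theorem~\ref{t:pspace});
\item[--] in \ExpSpace{} for $(\Delta_\q,\G)$, which refutes the second half unless $\ExpSpace=\TwoExp$ (Theorem~\ref{t:expspace}).
\end{itemize}
The three proofs can be read independently, and none relies on a result of~\cite{KKPZ}. In Sec.~\ref{s:gap}, we also locate the error in~\cite{KKPZ}: two properties required of $\q$ there contradict each other on a tree with seven nodes.

\section{Preliminaries}\label{s:prelim}

A \emph{data instance} is a finite set of unary and binary ground atoms, and a CQ is such a set with variables in place of constants. We view both as labelled digraphs. Distance and connectedness refer to the underlying undirected graph. A \emph{match} of a CQ in an instance is a homomorphism from the former to the latter. A datalog rule is \emph{recursive} if its body contains a predicate occurring in some head of the program. The other rules are \emph{initialisation rules}.

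We follow the notation of~\cite{KKPZ}. The only unary predicates in a CQ $\q$ are $T$ and $F$. A node with both labels is a \emph{twin}, and a node with exactly one of them is \emph{solitary}. The \emph{d-sirup} $\Delta_\q$ has the rules
\[
T(x)\lor F(x)\leftarrow A(x),\qquad \G\leftarrow \q .
\]
The answer to $(\Delta_\q,\G)$ over an instance $\D$ is `yes' if $\G$ holds in all models of $\Delta_\q$ and $\D$. As in~\cite{KKPZ}, instances may use the labels $A$, $T$ and $F$.

A \emph{1-CQ} has exactly one solitary $F$-node, $x$. We index its solitary $T$-nodes $y_a$ by the letters $a$ of an alphabet $\Lambda$, and write $\q^-$ for $\q$ without the atoms $F(x)$ and $T(y_a)$. The sirup $\Sigma_\q$ is
\begin{align}
P(x)&\leftarrow T(x),\label{r:init}\\
P(x)&\leftarrow A(x),\ \q^-,\ \textstyle\bigwedge_{a\in\Lambda}P(y_a).\label{r:rec}
\end{align}
The answers to $(\Sigma_\q,P)$ over $\D$ are the nodes $u$ for which $P(u)$ is derivable.

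By a \emph{tree} we mean a finite, non-empty, prefix-closed set $t\subseteq\Lambda^*$. Its \emph{depth} is the maximum length of its words, and its \emph{frontier} is $t\Lambda\setminus t$. The \emph{cactus} $\C_t$ has one \emph{segment} for each $u\in t$: a copy of $\{A(x)\}\cup\q^-$ with $x=u$, $y_a=ua$ and all other nodes fresh. In addition, $\C_t$ has the label $T$ on the frontier. Cactuses are the derivation trees of $\Sigma_\q$. Thus, $u$ is an answer over $\D$ iff $T(u)\in\D$ or some homomorphism $\C_t\to\D$ sends the root $\varepsilon$ to $u$.

A query is \emph{bounded} if some first-order formula defines its answers over all instances. By Rossman's theorem~\cite{Rossman}, a first-order formula preserved by homomorphisms of finite structures is equivalent on them to a union of CQs (UCQ). All our queries are preserved by homomorphisms, which gives:

\begin{proposition}\label{p:bounded}
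A query is bounded iff there is $K$ such that each of its answers over any instance $\D$ is already an answer over a subset of $\D$ with at most $K$ atoms.
\end{proposition}

We also use the fact that alternating exponential space equals \TwoExp{} and alternating exponential time equals \ExpSpace~\cite{CKS}.

\section{Deciding boundedness of sirups}\label{s:hard}

For a CQ $\e$ not containing $x$, let $\Sigma_\q^\e$ be $\Sigma_\q$ together with the initialisation rule
\begin{equation}\label{r:error}
P(x)\leftarrow A(x),\ \e .
\end{equation}
This is a monadic sirup, since \eqref{r:rec} is still its only recursive rule.

\begin{theorem}\label{t:hard}
Deciding boundedness of monadic sirups is \TwoExp-hard, already for the sirups $(\Sigma_\q^\e,P)$ with dag-shaped $\q$ and $\e$.
\end{theorem}

\subsection{Related results}

The ingredients of the reduction are known. Bj\"orklund, Martens and Schwentick~\cite{BMS} stored configurations at the leaves of address trees, and compared address bits by means of paths to a common ancestor. Their encoding was used for monadic datalog containment in~\cite{BBS}, which in turn gave the lower bound for boundedness in~\cite{BCCV}. Expressing a disjunction by one CQ with the help of auxiliary data is also standard; cf.~\cite{GP,BMS}. From~\cite{KKPZ} we take the idea of recording all information in the shape of a cactus.

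\subsection{Proof idea}

We keep generation and verification apart. Rule~\eqref{r:rec} generates all trees and checks nothing. The CQ $\e$ has a match in $\C_t$ exactly when $t$ is a faulty encoding of computations, and then rule~\eqref{r:error} derives everything in one step. So the sirup is unbounded iff there are infinitely many faultless trees. A padding letter makes this equivalent to acceptance.

\subsection{Encoding computations by trees}

Fix an alternating Turing machine $\M$ that decides a \TwoExp-complete language in exponential space. On input $\w$, it uses cells $0,\dots,2^n-1$, where $n>|\w|$ is polynomial in $|\w|$. We identify cells with their $n$-bit \emph{addresses}, most significant bit first. States are existential, universal, accepting or rejecting, the last two kinds being \emph{halting}. We may assume that each non-halting configuration has an $\lt$- and an $\rt$-successor, and that every computation path halts with the head on cell~$0$.

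Let $\Gamma$ consist of the tape symbols and the pairs (state, tape symbol). A pair is called existential, halting, etc.\ if its state is. Configurations, including the initial one $\cinit$, are maps $c\colon\{0,1\}^n\to\Gamma$. For $d\in\{\lt,\rt\}$, there is $f_d\colon\Gamma^3\to\Gamma$ such that the $d$-successor of $c$ is given by
\[
c^d(i)=f_d\big(c(i-1),c(i),c(i+1)\big)\qquad(\text{addresses modulo }2^n).
\]
We use this formula to define $c^d$ for \emph{every} map $c$, and call $c$ halting if $c(0)$ is halting.

Let $\Lambda$ be the disjoint union of $\{\#,\lt,\rt\}$, $\{0,1,\checkmark\}$ and $\Gamma$. The letters $\#,\lt,\rt$ are \emph{main}, and so are the nodes of a tree that end with one of them. A node $u\in t$ is \emph{marked} if $u\checkmark\in t$. We call $t$ \emph{correct} if
\begin{description}
\item[(c1)] in each word of $t$, every non-main letter is followed by at most $n$ letters,
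\end{description}
and every main node $u\in t$ satisfies the following:
\begin{description}
\item[(c2)] for each address $i$, there is exactly one $a\in\Gamma$ with $uia\in t$, which we denote by $c_u(i)$;
\item[(c3)] for $d\in\{\lt,\rt\}$, we have $ud\in t$ iff $c_u$ is not halting, and in this case $c_{ud}=c_u^d$;
\item[(c4)] if $u$ is marked, then $c_u(0)$ is not rejecting; if also $c_u$ is not halting, then both of $u\lt$, $u\rt$ are marked when $c_u$ contains a universal symbol, and at least one is marked when $c_u$ contains an existential symbol;
\item[(c5)] if $u$ ends with $\#$, then $u$ is marked and $c_u=\cinit$.
\end{description}

\begin{claim}\label{c:comp}
$\M$ accepts $\w$ iff there are infinitely many correct trees.
\end{claim}
\begin{proof}
$(\Rightarrow)$ Given $k$, take as main nodes the words $\#^jv$, where $1\le j\le k$ and $v\in\{\lt,\rt\}^*$ is a possible sequence of moves from $\cinit$. Below each of them, write the configuration reached by $v$ as in \textbf{(c2)}, and mark the node if $\M$ accepts from that configuration. The resulting tree is correct.

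$(\Leftarrow)$ Suppose $\M$ rejects $\w$ and $t$ is correct. By \textbf{(c3)}, \textbf{(c4)} and induction from the leaves, if a main node $u$ is marked and $c_u$ is reachable from $\cinit$, then $\M$ accepts from $c_u$. So $\#$ does not occur in $t$, by \textbf{(c5)}. By \textbf{(c1)}, every word of $t$ is then a word over $\{\lt,\rt\}$ followed by at most $n+1$ letters.

For a main node $u$, the finite set $\{v\in\{\lt,\rt\}^*\mid uv\in t\}$ is determined by $c_u$, in view of \textbf{(c3)}. It becomes strictly smaller when we pass from $u$ to $u\lt$ or $u\rt$. Hence $c_u$ never repeats along an $\{\lt,\rt\}$-path, and $t$ has depth at most $|\Gamma|^{2^n}+n+1$.
\end{proof}

\subsection{Checking correctness}

A \emph{test} is a finite set of expressions $v$ and $\neg v$, where each $v$ is a non-empty word over $\Lambda$ and the \emph{bit variables} $\xi_1,\dots,\xi_n$. It \emph{fires} at $u\in t$ if, for some substitution of bits for the variables, $uv$ is in $t$ for each expression $v$, and in the frontier for each expression $\neg v$. Write $\bxi_k$ for $\xi_1\dots\xi_k$. With $a,a',b,b'$ ranging over $\Gamma$ and $d$ over $\{\lt,\rt\}$, we use the following tests.
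\begin{description}
\item[For (c2):] $\{\neg\bxi_k\}$ for $1\le k\le n$; \ $\{\neg\bxi_na\mid a\in\Gamma\}$; \ and $\{\bxi_na,\ \bxi_nb\}$ for $a\ne b$.

\item[For (c3):] $\{0^na,\ d\}$ for halting $a$; \ $\{0^na,\ \neg d\}$ for all other $a$; \ and
\[
\{\bxi_kv^-a,\ \ \bxi_kvb,\ \ \bxi_kv^+a',\ \ d\,\bxi_kvb'\}\qquad\text{for } b'\ne f_d(a,b,a').
\]
Here $v$ is one of $0^n$, $1^n$, $10^j$, $01^j$ with $1\le j<n$, $k=n-|v|$, and $v^\pm$ is the $|v|$-bit word for $v\pm1$ modulo $2^{|v|}$. Every address is of the form $\bxi_kv$, and its neighbours are then $\bxi_kv^\pm$.

\item[For (c4):] $\{\checkmark,\ 0^na\}$ for rejecting $a$; \ $\{\checkmark,\ \bxi_na,\ \neg d\checkmark\}$ for universal $a$; \ and $\{\checkmark,\ \bxi_na,\ \neg\lt\checkmark,\ \neg\rt\checkmark\}$ for existential $a$.

\item[For (c5),] with $\ell=\lceil\log_2n\rceil$: \ $\{\neg\checkmark\}$; \ $\{ia\}$ for addresses $i<2^\ell$ and $a\ne\cinit(i)$; \ and $\{\bxi_{k-1}1\,\xi_{k+1}\dots\xi_n\,a\}$ for $1\le k\le n-\ell$ and $a$ other than the blank.
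\end{description}
There are polynomially many tests. If the earlier conditions hold at all main nodes, each group lists exactly the ways in which its own condition can fail. So \textbf{(c2)}--\textbf{(c5)} hold iff no test of the first three groups fires at a main node, and no test of the last group fires at a node ending with~$\#$.

\subsection{Query design}

We start with the 1-CQ
\[
\q_0=\{F(x),\ B(x,y_0),\ B(y_0,y_1)\}\cup\{S(x,y_a),\ S_a(x,y_a),\ T(y_a)\mid a\in\Lambda\}
\]
and denote its cactuses by $\C_t^0$. In $\C_t^0$, the predicate $S$ is the child relation. The only $B$-predecessor of a node ending with $0$ is its parent, and that of a node ending with $1$ is a sibling. Other nodes have none.

Given a test and a main letter $m$, we construct a CQ with a distinguished variable $r$. It contains $S_m(r,z_0)$ and, for each word $v=v_1\dots v_l$ of the test, an $S$-path $z_0,z_1,\dots,z_l$ with fresh $z_1,\dots,z_l$, to which we add
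\begin{itemize}
\item[--] $S_a(z_{k-1},z_k)$, if $v_k$ is a letter $a\in\Lambda$;
\item[--] a fresh directed path from $\xi_j$ to $z_k$ made of $k$ $S$-edges followed by one $B$-edge, if $v_k=\xi_j$ (the variable $\xi_j$ is shared by all words of the test);
\item[--] a fresh $S$-successor of $z_l$ if the expression is $v$, and $T(z_l)$ if it is $\neg v$.
\end{itemize}
Suppose $z_0$ is mapped to $u$. Then $z_k$ is mapped $k$ levels below $u$. The path from $\xi_j$ to $z_k$ can be matched in exactly two situations: the image of $z_k$ ends with $0$ and $\xi_j$ goes to the parent of $u$, or it ends with $1$ and $\xi_j$ goes to $u$. So these paths say precisely that all occurrences of $\xi_j$ stand for the same bit. Hence the CQ has a match in $\C_t^0$ iff the test fires at some node ending with $m$.

A violation of \textbf{(c1)} is expressed by a directed path from $r$ made of an $S_a$-edge, for a non-main $a$, followed by $n+2$ $S$-edges. Altogether we obtain connected CQs $\e_1,\dots,\e_p$, on disjoint sets of variables, such that $t$ is incorrect iff some $\e_j$ has a match in $\C_t^0$. Any such match sends the distinguished variable $r_j$ of $\e_j$ into $t$.

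It remains to merge the $\e_j$. Let $\e_j'$ be a fresh copy of $\e_j$ in which every $T$-node is also labelled by $F$, and let $r_j'$ be its copy of $r_j$. With fresh variables $o,o_1,\dots,o_p$ and predicates $E_1,\dots,E_p$, put
\begin{align*}
\q&=\q_0\cup\bigcup_{j\le p}\big(\e_j'\cup\{E_j(o_j,x)\}\cup\{E_k(o_j,r_k')\mid k\ne j\}\big),\\
\e&=\bigcup_{j\le p}\big(\e_j\cup\{E_j(o,r_j)\}\big).
\end{align*}
Both CQs are dags computable in polynomial time, and $\q$ is a 1-CQ with the same solitary nodes as $\q_0$.

\begin{claim}\label{c:error}
The CQ $\e$ has a match in the cactus $\C_t$ for $\q$ iff $t$ is incorrect.
\end{claim}
\begin{proof}
A match of $\e$ sends $o$ to some $o_j$ in the segment of some $u\in t$, and so sends $r_j$ to $u$. Now $\e_j$ is connected and uses none of the $E_k$, while only $E_k$-edges join $\C_t^0$ to the rest of $\C_t$. So $\e_j$ is mapped into $\C_t^0$.

Conversely, take a match of $\e_j$ in $\C_t^0$ sending $r_j$ to $u$. It extends to $\e$ by sending $o$ to $o_j$, and every other $\e_k$ to $\e_k'$, in the segment of $u$.
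\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:hard}]
We show that $(\Sigma_\q^\e,P)$ is bounded iff $\M$ rejects $\w$.

Suppose $\M$ rejects $\w$. If $\e$ has a match in $\D$, the answers are the $T$-nodes and the $A$-nodes. Otherwise \eqref{r:error} is not applicable and, by Claim~\ref{c:error}, only cactuses of correct trees map to $\D$. So the query is the union of $T(x)$, of $A(x)\land\e$, and of the $\C_t$ for correct $t$, read as CQs with the root as answer variable. This union is finite by Claim~\ref{c:comp}.

Suppose $\M$ accepts $\w$, and let $t$ be correct. The root is an answer over $\C_t$, and \eqref{r:error} is not applicable there. A node $u\in t$ is not labelled by $T$, and $ua$ is its only $S_a$-successor. So deriving $P(u)$ requires $A(u)$ and all the $P(ua)$. Thus, deriving $P(\varepsilon)$ requires at least $|t|$ atoms. By Claim~\ref{c:comp} and Prop.~\ref{p:bounded}, the query is unbounded.
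\end{proof}

\section{Monadic sirups without the extra rule}\label{s:pspace}

Rule~\eqref{r:error} cannot be dropped from Theorem~\ref{t:hard}:

\begin{theorem}\label{t:pspace}
Given a 1-CQ $\q$, boundedness of $(\Sigma_\q,P)$ can be decided in \PSpace. As $\PSpace\subseteq\ExpTime\subsetneq\TwoExp$, this problem is not \TwoExp-hard.
\end{theorem}

The reason is that the data can assert any fact $P(u)$ directly, through $T(u)$, which allows us to dispense with the side branches of a derivation. A similar effect is known for atomic queries in the description logic $\mathcal{EL}$. There, deciding first-order rewritability drops from \ExpTime{} to \PSpace{} when the data may use all predicates~\cite{BLW}.

\subsection{From cactuses to chains}

We may assume that $\q$ is connected. Indeed, let $\q'$ be the component of $x$ and $\q''$ the rest. If $\q''$ has no match in $\D$, then \eqref{r:rec} is never applicable. Otherwise $\Sigma_\q$ and $\Sigma_{\q'}$ have the same answers over $\D$. Also, adding a disjoint copy of $\q''$ to $\D$ does not change which nodes of $\D$ are answers to $\Sigma_{\q'}$. So $\Sigma_\q$ is bounded iff $\Sigma_{\q'}$ is.

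Let $s$ be the number of variables in $\q$, and let $\q^\circ$ be $\q$ with $F(x)$ replaced by $A(x)$. Consider a word $W=Y_1\dots Y_m$ whose letters are non-empty subsets of $\Lambda$. The \emph{chain} $\Ch_W$ has nodes $x_0,\dots,x_m$ and consists of $m$ segments. The $k$th segment is a copy of $\{A(x)\}\cup\q^-$ in which $x=x_k$, $y_a=x_{k-1}$ for $a\in Y_k$, and the other nodes are fresh. Its nodes $y_a$ with $a\notin Y_k$ are labelled by $T$. We call $W$ \emph{silent} if $\q^\circ$ has no match in $\Ch_W$.

\begin{claim}\label{c:chain}
$(\Sigma_\q,P)$ is unbounded iff there are arbitrarily long silent words.
\end{claim}
\begin{proof}
$(\Leftarrow)$ Let $W$ be silent, of length $m\ge1$. Then $x_m$ is an answer over $\Ch_W\cup\{T(x_0)\}$. Every cactus contains a copy of $\q^\circ$, so a homomorphism from a cactus that yields this answer must use the atom $T(x_0)$. Its image is connected and contains $x_0$ and $x_m$, and so has at least $m$ atoms. Now apply Prop.~\ref{p:bounded}.

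$(\Rightarrow)$ Given $m\ge1$, let $N=sm$, and let $K$ bound the number of nodes in the cactuses of trees of depth $<N$. There is a tree $t$ such that no cactus of a tree of depth $\le K$ maps to $\C_t$ preserving the root. Otherwise those cactuses and $T(x)$ would form a UCQ equivalent to the query. Let $\D\subseteq\C_t$ consist of the segments of the $u\in t$ with $|u|<N$, together with the $T$-labels of their nodes. As $\D$ has at most $K$ nodes, every answer over $\D$ is derived within $K$ rounds. So $\varepsilon$ is not an answer over $\D$.

Call a set $I$ of nodes of $\D$ \emph{closed} if it contains all $T$-nodes and, for every match $h$ of $\{A(x)\}\cup\q^-$ in $\D$ with all $h(y_a)$ in $I$, it contains $h(x)$. The answers form a closed set without $\varepsilon$. Let $I$ be a \emph{maximal} closed set without $\varepsilon$.

Every $u\in t\setminus I$ with $|u|<N$ has a child $ua$ outside $I$. This child is not a $T$-node, so it belongs to $t$. Descending from $\varepsilon$, we thus find a node $v_0\notin I$ at distance $\ge N$ from $\varepsilon$.

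Suppose we have $v_{k-1}\notin I\cup\{\varepsilon\}$. By maximality, $I\cup\{v_{k-1}\}$ is not closed. So there is a match $h_k$ of $\{A(x)\}\cup\q^-$ with
\[
h_k(y_a)\in I\cup\{v_{k-1}\}\ \text{ for all }a\in\Lambda,\qquad v_k:=h_k(x)\notin I .
\]
The set $Y_k=\{a\mid h_k(y_a)=v_{k-1}\}$ is non-empty because $I$ is closed. Since $\dist(v_{k-1},v_k)<s$, we can make $m$ such steps without meeting $\varepsilon$. Put $W=Y_1\dots Y_m$.

The $h_k$ combine into a map $g$ from $\Ch_W$ to $\D$ with $g(x_k)=v_k$. It preserves all atoms except possibly the labels of solitary $T$-nodes. It sends all $T$-nodes into $I$, and the $A$-nodes $x_1,\dots,x_m$ outside $I$. Suppose $f$ is a match of $\q^\circ$ in $\Ch_W$. As $f$ sends twins to twins, $gf$ is a match of $\{A(x)\}\cup\q^-$ in $\D$. But all $gf(y_a)$ are in $I$ and $gf(x)$ is not, although $I$ is closed. Hence $W$ is silent.
\end{proof}

\begin{example}
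Let $\q=\{F(x),R(z,z'),T(z'),F(z'),R(z',x),R(z,y),T(y),R(y,y'),R(y',y'')\}$. In the chain with two segments, $\q^\circ$ has a match. It sends $z,z',x$ to their copies in the first segment, $y$ to the same node as $z'$, $y'$ to $x_1$, and $y''$ to the second copy of $y'$. So $(\Sigma_\q,P)$ is bounded, in agreement with \cite[Example~4]{KKPZ}, where this CQ is called $\q_5$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{t:pspace}]
A match of $\q^\circ$ in a chain meets at most $s+1$ segments, and these are consecutive. So a word of length $>s$ is silent iff all its factors of length $s+1$ are. Consider the digraph on the silent words of length $s+1$, with an edge from $Y_0\dots Y_s$ to $Y_1\dots Y_{s+1}$. By Claim~\ref{c:chain}, the sirup is unbounded iff this digraph has a cycle. Its vertices have polynomial size and can be recognised in polynomial space, by trying all maps from $\q^\circ$ to the chain. So we can guess a cycle vertex by vertex, and Savitch's theorem completes the proof.
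\end{proof}

\subsection{The error in the earlier proof}\label{s:gap}

The reduction in~\cite{KKPZ} has $\Lambda=\{0,1\}$ and its own notion of a correct node. In particular, a correct node ending with $0010$ must have two children. In our notation, \cite[Sec.~3.3.3]{KKPZ} requires the following for the non-leaf nodes $u$ of every tree $t$ (the label of the root plays no role here).
\begin{description}
\item[(leaf)] $\q^\circ$ has a match $h$ in $\C_t$ with $h(x)=u$ iff $u$ is incorrect or represents a rejecting configuration.
\item[(branch)] If the only defect of $u$ is that it should have two children but lacks $ua$, then any such $h$ has $h(y_a)=ua$ and $h(y_{1-a})\ne ua$.
\end{description}
No 1-CQ has both properties. Let $u=0010$, let $t$ consist of the seven prefixes of $u0$ and $u1$, and let $t_a=t\setminus\{ua\}$. In $t$, the node $u$ is correct and represents no configuration. In $t_a$, its only defect is the missing child. So \textbf{(leaf)} gives matches $h_a$ of $\q^\circ$ in $\C_{t_a}$ with $h_a(x)=u$, for $a=0,1$.

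By \textbf{(branch)}, $h_1(y_1)=u1$, and $h_1(y_0)$ is still a $T$-node in $\C_t$. Using $h_1$ on the segment of $u$ and the identity elsewhere, we therefore obtain a homomorphism $g\colon\C_{t_0}\to\C_t$. But then $gh_0$ is a match of $\q^\circ$ in $\C_t$ sending $x$ to $u$, contrary to \textbf{(leaf)}.

\section{Monadic d-sirups}\label{s:dsirups}

One might hope to save the lower bound for d-sirups by using other CQs, for instance with several solitary $F$-nodes. This would imply $\ExpSpace=\TwoExp$:

\begin{theorem}\label{t:expspace}
Given any CQ $\q$, boundedness of $(\Delta_\q,\G)$ can be decided in \ExpSpace.
\end{theorem}

We first express unboundedness as long-range dependence between colours. This adapts the connection between first-order definability of constraint satisfaction problems, obstructions of bounded diameter and mixing~\cite{LLT,BBDL}; for tree-like obstructions, see also~\cite{FKL}. The main step is Claim~\ref{c:pump}, which shows that a longest dependence is thin and can be pumped.

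\subsection{Solutions and wires}

A node of $\D$ is \emph{free} if it is labelled by $A$ but by neither $T$ nor $F$. To \emph{fix} it is to add one of these two labels. A \emph{colouring} $\beta$ assigns $T$ or $F$ to each free node, and $\bar\beta$ is the opposite colouring. A colouring is a \emph{solution} if $\q$ has no match in the coloured instance. Thus, the answer over $\D$ is `yes' iff $\D$ is \emph{unsolvable}.

We may assume that $\q$ is connected. Indeed, delete components that map into other components until none is left to delete, and let $\q_1,\dots,\q_k$ be those that remain. An instance is unsolvable for $\q$ iff it is unsolvable for all $\q_i$. It is unsolvable for $\q_i$ iff its disjoint union with the $\q_j$, $j\ne i$, is unsolvable for $\q$. By Prop.~\ref{p:bounded}, $\Delta_\q$ is bounded iff all $\Delta_{\q_i}$ are.

Let $z_1,\dots,z_s$ be the variables of $\q$. Any two nodes of a match are now at distance $<s$, and minimal unsolvable instances are connected. An instance is \emph{tree-like} if each of its blocks (biconnected components) has at most $s$ nodes.

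A \emph{wire} consists of an instance $\D$, solutions $\alpha,\beta$, and disjoint sets $U,V$ of free nodes such that no solution agrees with $\alpha$ on $U$ and with $\beta$ on $V$. Its \emph{length} is the distance between $U$ and $V$. This is finite, since solutions of different components can be combined. The wire is \emph{tight} if $\alpha=\bar\beta$, $U=\{u\}$, $V=\{v\}$, and $\alpha$ and $\beta$ are the only solutions with colour $\alpha(u)$ at $u$ and with colour $\beta(v)$ at $v$, respectively.

\begin{claim}\label{c:tight}
By fixing nodes, every wire can be turned into a tight wire that is at least as long.
\end{claim}
\begin{proof}
Shrink $U$ and $V$ for as long as we still have a wire. Pick $u\in U$ and $v\in V$, and fix the rest of $U$ according to $\alpha$ and the rest of $V$ according to $\beta$. By minimality, some solution has colour $\alpha(u)$ at $u$, and some solution has colour $\beta(v)$ at $v$. No solution has both. Replace $\alpha,\beta$ by two such solutions that differ on as few nodes as possible, and fix all nodes on which they agree. The nodes $u$ and $v$ remain free. Another solution with colour $\alpha(u)$ at $u$ would be closer to $\beta$ than $\alpha$ is, and symmetrically for $v$.
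\end{proof}

\begin{claim}\label{c:wires}
$(\Delta_\q,\G)$ is unbounded iff there are arbitrarily long wires.
\end{claim}
\begin{proof}
$(\Leftarrow)$ In a wire of length $L$, fix $U$ according to $\alpha$ and $V$ according to $\beta$. The result is unsolvable. A minimal unsolvable subset of it is connected, and contains a new label on $U$ and a new label on $V$, since otherwise $\beta$ or $\alpha$ would yield a solution. So it has at least $L$ atoms, and Prop.~\ref{p:bounded} applies.

$(\Rightarrow)$ Suppose all wires have length $\le L$. Then every minimal unsolvable $\D$ has diameter at most $d=L+2s+2$. For otherwise it has binary atoms $\gamma,\delta$ at distance $>L+2s$. Let $U$ and $V$ be the sets of free nodes at distance $<s$ from $\gamma$ and $\delta$, respectively. Let $\alpha$ solve $\D\setminus\{\delta\}$ and let $\beta$ solve $\D\setminus\{\gamma\}$. A solution of $\D\setminus\{\gamma,\delta\}$ agreeing with $\alpha$ on $U$ and with $\beta$ on $V$ would solve $\D$. So we have a wire of length $>L$, a contradiction.

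Next we use the following theorem of Feder and Vardi~\cite{FV}: if $\mathcal H$ and $\mathcal B$ are finite relational structures with $\mathcal H\not\to\mathcal B$, then there are finite structures $\mathcal H'$ of arbitrarily large girth with $\mathcal H'\to\mathcal H$ and $\mathcal H'\not\to\mathcal B$. Girth refers to cycles in the incidence multigraph of elements and tuples.

Let $\D$ be any unsolvable instance. Let $\mathcal H$ have the nodes and unary atoms of $\D$, and an atom $Q(h(z_1),\dots,h(z_s))$ for each map $h$ from $\q$ to $\D$ that preserves the binary atoms. The elements of $\mathcal B$ are the four subsets of $\{T,F\}$. Each is labelled by its members and, if non-empty, by $A$. The atom $Q(b_1,\dots,b_s)$ holds in $\mathcal B$ iff some $z_i$ has a label in $\q$ that is not in $b_i$. A homomorphism $\mathcal H\to\mathcal B$ would yield a solution of $\D$, so there is none.

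Take $\mathcal H'$ as above, and replace each of its $Q$-atoms by the corresponding copy of the binary atoms of $\q$. The resulting instance maps to $\D$. It is unsolvable, since a solution would give $\mathcal H'\to\mathcal B$. A minimal unsolvable subset of it has diameter $\le d$. If the girth is large enough, each block of this subset lies within one $Q$-tuple, and so the subset is tree-like.

Up to homomorphic equivalence, there are only finitely many tree-like instances of diameter $\le d$ over the predicates of $\Delta_\q$. To see this, root the tree of blocks and, going bottom-up, keep only one of any isomorphic branches attached to the same node. The unsolvable ones among these instances form a UCQ equivalent to $(\Delta_\q,\G)$.
\end{proof}

\subsection{Witnesses of exponential depth}

Given a solution $\beta$, a \emph{blocking match} for a free node $w$ is a match of $\q$ that appears when the colour of $w$ alone is changed. Its image contains $w$. We call $(\D,\beta,u)$ \emph{$N$-rigid} if $u$ is free, $\beta$ and $\bar\beta$ are solutions, and every free node at distance $<N$ from $u$ has a blocking match. In a tight wire of length $L$, every free node other than $v$ has a blocking match under $\beta$. So $(\D,\beta,u)$ is $L$-rigid.

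For $N\ge1$, an \emph{$N$-witness} is a coloured instance built as follows. It has a free root, of level $0$. To each free node $w$ of level $k<N$ we attach a \emph{piece}: a connected instance on $w$ and at most $s-1$ fresh nodes, which get level $k+1$. We require that the colouring $\beta$ and its opposite be solutions, and that the piece of each $w$ contain a blocking match for $w$.

\begin{claim}\label{c:unravel}
$(i)$ If there is an $sN$-rigid triple, then there is an $N$-witness.
$(ii)$ If there is an $N$-witness, then there is a tree-like wire of length $\ge N$.
\end{claim}
\begin{proof}
$(i)$ Unravel $(\D,\beta,u)$, starting with a copy of $u$. As the piece of a copy of a free node $w$, take a copy of the subinstance of $\D$ induced by a blocking match for $w$. All nodes inherit their labels and colours. Sending copies to originals is a homomorphism, so $\beta$ and $\bar\beta$ remain solutions.

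$(ii)$ A solution that differs from $\beta$ at a free node of level $k<N$ must also differ from it at another node of that node's piece, which has level $k+1$. So we obtain a wire by taking $\alpha=\bar\beta$, the root as $U$, and the free nodes of level $N$ as $V$.
\end{proof}

\begin{claim}\label{c:pump}
There is a polynomial $p$ such that, if some tree-like wire has length at least $N_0=2^{p(|\q|)}$, then there are arbitrarily long tree-like wires.
\end{claim}
\begin{proof}
Suppose that the tree-like wires have a maximum length $L\ge N_0$. By Claim~\ref{c:tight}, it is attained by a tight wire $(\D,\alpha,\beta,\{u\},\{v\})$.

\emph{Every free node lies on a shortest path from $u$ to $v$.} Indeed, take a free $w\ne u,v$ and glue two copies of $\D$ at $w$. The result is tree-like and maps to $\D$, so $\alpha$ and $\beta$ give solutions of it. A solution with colour $\alpha(u)$ at the first copy of $u$ equals $\alpha$ on the first copy of $\D$. A solution with colour $\beta(v)$ at the second copy of $v$ equals $\beta$ on the second copy of $\D$. As $\alpha(w)\ne\beta(w)$, no solution does both. So we have a tree-like wire of length $\dist(u,w)+\dist(w,v)$, which cannot exceed $L$.

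Let \emph{layer} $j$ consist of the nodes at distance $j$ from $u$ in $\D$. All shortest paths from $u$ to $v$ pass through the same blocks, entering and leaving them at the same nodes. So each layer has at most $s$ free nodes. Let $\E\subseteq\D$ be induced by the free nodes and by one blocking match under $\beta$ for each free $w\ne v$. With the layers inherited from $\D$, it has at most $2s^3$ nodes per layer, and its edges join equal or adjacent layers. Moreover,
\begin{equation}\label{e:inv}
\text{$\beta$ and $\bar\beta$ are solutions, and every free node other than $v$ has a blocking match.}
\end{equation}

Let \emph{window} $j$ be the part of $\E$ induced by layers $j,\dots,j+2s$, together with its colours under $\beta$ and its division into layers. Windows have polynomial size, so they have at most exponentially many isomorphism types. For a suitable $p$, there are therefore isomorphic windows $i$ and $j$ with $0<i$, $i+2s<j$ and $j+2s<L$.

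Take the layers $\le j+2s$ of one copy of $\E$ and the layers $\ge i$ of another, and identify window $j$ of the first part with window $i$ of the second. In the result, any $2s+1$ consecutive layers lie within one of the two parts. A match spans at most $s$ layers, so \eqref{e:inv} still holds, while $v$ has moved to layer $L+j-i$. Repeating this step gives $N$-rigid triples for all $N$. By Claim~\ref{c:unravel}, there is a tree-like wire longer than $L$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:expspace}]
If $(\Delta_\q,\G)$ is unbounded, then there is an $N_0$-witness by Claims~\ref{c:wires}, \ref{c:tight} and \ref{c:unravel}$\,(i)$. The converse follows from Claims~\ref{c:unravel}$\,(ii)$, \ref{c:pump} and~\ref{c:wires}. It remains to decide whether an $N_0$-witness exists.

The \emph{neighbourhood} of a free node $w$ in a witness is the coloured instance induced by $w$ and its descendants at most $s$ levels below. It has at most $(s+1)^{s+1}$ nodes, and any match of $\q$ lies within one neighbourhood.

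An alternating machine guesses the neighbourhood of the root and checks the witness conditions on it by trying all maps from $\q$. It then universally chooses a free node of the next level in the current piece and keeps the part below that node. It guesses one more level, unless level $N_0$ has been reached, and repeats. Guesses made for different choices concern disjoint subtrees, so an accepting computation tree assembles into a witness, and conversely. There are at most $N_0$ rounds, each taking exponential time. Hence the problem is in alternating exponential time, that is, in \ExpSpace.
\end{proof}

\section{Conclusions}

Together with the upper bound of~\cite{CGKV}, Theorem~\ref{t:hard} shows that boundedness of monadic sirups is \TwoExp-complete, as announced in~\cite{KKPZ}. The proof needs no circuits and no analysis of homomorphisms between cactuses. It does need the extra initialisation rule: for $\Sigma_\q$ itself the problem is in \PSpace, and for d-sirups it is in \ExpSpace.

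We leave open the exact complexity for d-sirups. The \TwoExp{} lower bound for Schema.org and $\textsl{DL-Lite}_{\textit{bool}}$ ontologies in \cite[Theorem~6]{KKPZ} was deduced from the one for d-sirups. Our results do not refute it, but it needs a new proof.

\end{document}
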